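\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Pg}{\Phi_{\mathrm g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}

\title{Three Mechanisms Govern the Concentration of All Extension Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extension counts, such as the number of triangles at a vertex or of paths between two vertices, are the basic local statistics of a random graph. We determine, for every rooted graph, the order of their largest deviation from the mean over all positions of the roots in $G(n,p)$. The result holds at all densities above the appearance threshold and bounded away from one. The answer is the sum of a global fluctuation, a Gaussian maximum, and the value of a finite optimization problem.

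This solves the general concentration problem posed by \v Sileikis and Warnke, which goes back to Spencer, and gives the order of the maximum extension count. The upper bound comes from deletion sensitivities. The lower bound comes from a second moment calculation for a spike hidden at a random root.
\end{abstract}

\section{Introduction}

\subsection{Background}

Many arguments about the random graph $G=G(n,p)$ need all vertices, or all pairs or triples, to have nearly the same surroundings. This requirement appears in zero--one laws~\cite{SS88}, in random graph processes, and in sparse extremal and Ramsey problems.

To make it precise, fix a graph $H$ with a set $R$ of roots. For a tuple $x$ of $|R|$ distinct vertices, the \emph{extension count} $X_x$ is the number of copies of $H$ in $G$ with the roots placed at $x$. All these counts have the same mean $\mu$, and we ask for the size of
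\[
D=\max_x\frac{|X_x-\mu|}{\mu}.
\]

Spencer~\cite{Spe90} proved that $D$ is small for strictly balanced rooted graphs once $\mu$ is a large multiple of $\log n$. \v Sileikis and Warnke~\cite{SW22} found matching necessary and sufficient conditions in that case and in two further classes. They also showed by examples that the natural generalizations fail, and left the general case as their main open problem:
\begin{quote}
\emph{For an arbitrary rooted graph, which $p$ and $\eps$ make all extension counts equal to $(1\pm\eps)\mu$ with high probability?}
\end{quote}

\subsection{Contributions}

We answer this question by finding the order of $D$. Let $\Phi$ be the least expected count of a rooted subgraph of $H$ that has an edge. Let $\Pg$ be the same minimum over \emph{grounded} subgraphs, those with an edge at a root. We assume $\Phi\to\infty$, without which concentration is impossible.

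\paragraph{The largest deviation.}
For every rooted graph, in probability,
\[
\boxed{\;D\ \asymp\
\underbrace{\Phi^{-1/2}}_{\text{shared by all roots}}
+\underbrace{\sqrt{\log n/\Pg}}_{\text{Gaussian maximum}}
+\underbrace{\Gamma}_{\text{local clustering}}\;}
\]
(Theorem~\ref{thm:main}). The term $\Gamma$ is the value of an explicit optimization problem with at most one variable per vertex of $H$. It spends a budget of $\log n$ on multiplying the densest pieces of $H$.

\paragraph{Upper bounds from sensitivities.}
Sk\'orski~\cite{Sko26} controls collision counts through their deletion sensitivities, using the fact that these add up to a multiple of the count. In the same spirit, the squared sensitivities to edges at the roots give the Gaussian term. A similar identity for the total sensitivity to a partial copy gives an exponential moment that limits clustering (Theorem~\ref{thm:upper}).

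\paragraph{Lower bounds from a hidden spike.}
The lower bound of~\cite{Sko26} raises one atom of a distribution at an unknown location and shows that the change cannot be detected. We raise the extension count at one unknown root. The resulting mixture is indistinguishable from $G(n,p)$, so a root with a large count is already present in $G(n,p)$ (Theorem~\ref{thm:lower}).

\paragraph{The maximum count.}
As a consequence, with high probability,
\[
\boxed{\;\max_xX_x\asymp\mu\,(1+\Gamma)\;}
\]
(Corollary~\ref{cor:spencer}). In particular, this gives the order of the maximum for every rooted tree when $1\ll np\ll\log n$.

\subsection{Related Work}

\paragraph{Uniform concentration.}
The closest work is~\cite{SW22}. For $\eps\ge n^{-\alpha}$, with $\alpha>0$ small, it locates the transition at $\eps^2\Phi\asymp\log n$ when the densest rooted subgraph is unique and grounded. It locates it at $\eps^2\Phi\asymp1$ when no densest subgraph is grounded. For arbitrary rooted graphs it proves failure when $\eps^2\Phi\to0$ and success when $\eps^2\Phi\ge n^{\Omega(1)}$. Polynomial concentration~\cite{KV00} narrows this gap to a power of $\log n$. To our knowledge, no matching conditions were known in general.

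\paragraph{Maximum counts.}
Ara\'ujo, Griffiths, \v Sileikis and Warnke~\cite{AGSW} study trees rooted at a vertex. They find the asymptotics of the maximum for all trees when $np(1-p)\gg\log n$, and for special classes of trees when $1\ll np\ll\log n$. Our result is less precise in those cases, but covers all rooted graphs.

\paragraph{Upper tails.}
Tail bounds for a single rooted count are known up to a logarithmic factor in the exponent~\cite{JR11}; see~\cite{BK25,CHMS26} for recent sharp results without roots. We borrow the moment method of Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR04} and its stopped form due to Harel, Mousset and Samotij~\cite{HMS22}. Our use of a random copy resembles the entropy argument of Friedgut and Kahn~\cite{FK98}. The lattice of densest subgraphs is classical~\cite{BW89}. The mechanism behind $\Gamma$ is a multi-level version of the ``locally disjoint'' construction of~\cite{SW19}.

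\section{Preliminaries}

\subsection{Rooted graphs}
The graph $H$ has $r=|R|\ge1$ roots, $v$ other vertices, at least one edge, and no edge inside $R$. Every subgraph $J$ is understood to contain $R$. It has $v_J$ non-root vertices and $e_J$ edges, and we put $\mu_J=n^{v_J}p^{e_J}$. A \emph{copy of $J$ at $x$} is an injective map that sends $R$ to $x$ and edges to edges. Thus $\mu=(n-r)_vp^{e_H}\asymp\mu_H$. Define
\[
\Phi=\min_{e_J\ge1}\mu_J,\qquad \Pg=\min_{J\text{ grounded}}\mu_J,
\]
with $\Pg=\infty$ if $H$ is not grounded. Sorting pairs of copies by their common edges gives the standard bound $\Var X_x\lesssim\mu^2/\Phi$.

Throughout, $p\le p_0$ for a fixed $p_0<1$, and $\Phi\to\infty$. Implicit constants depend only on $(R,H)$ and $p_0$. We write whp for ``with probability tending to one'', and $a_n$ for an arbitrary sequence tending to infinity.

\subsection{Primal subgraphs and atoms}
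Let $d=\max_{v_J\ge1}e_J/v_J$ and $\omega=np^d$. Call $J$ \emph{primal} if $e_J=dv_J$; this includes the trivial subgraph $R$. A primal $J$ has $\mu_J=\omega^{v_J}$, so $\omega\to\infty$. Since $\mu_J=n^{v_J-e_J/d}\omega^{e_J/d}$, there is a constant $\gamma\in(0,1]$ with
\begin{equation}\label{eq:gap}
\mu_J\ge n^{\gamma}\qquad\text{for every non-primal }J.
\end{equation}

The deficiency $dv_J-e_J$ is nonnegative and modular. Hence primal subgraphs are induced and closed under unions and intersections. If a non-root vertex $u$ lies in a primal subgraph, there is therefore a smallest such subgraph $T_u$. An \emph{atom} $B$ is a class of vertices with the same $T_u$, which we denote by $T_B$.

Let $E_B$ be the set of edges of $T_B$ that meet $B$. Let $S_B$ be the set of their non-root endpoints outside $B$. Put $\nu_B=\omega^{|B|}$.

\begin{lemma}\label{lem:atoms}
The graph $T_B-B$ is the smallest primal subgraph containing $S_B$. Moreover $n^{|B|}p^{|E_B|}=\nu_B$, and $H[B]$ is connected. For primal $K$, the sets $E_B$ with $B\subseteq K$ partition the edges of $K$, and $\mu_K=\prod_{B\subseteq K}\nu_B$.
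\end{lemma}
\begin{proof}
For a non-root $u\in T_B-B$, the graph $T_u$ misses $B$. So $T_B-B$ is a union of primal subgraphs, and $|E_B|=d|B|$. Adding $B$ and $E_B$ to the smallest primal subgraph containing $S_B$ gives a primal subgraph, which must be $T_B$.

If $B$ splits into nonempty sets $A,A'$ with no edge between them, then $T_B-A$ and $T_B-A'$ have primal union and primal intersection. Both are then primal, contradicting the minimality of $T_B$. Finally, $K$ is the union of the $T_B$ with $B\subseteq K$, and we can add its atoms in an order compatible with inclusion of the $T_B$.
\end{proof}

Call an atom \emph{grounded} if $T_B$ is grounded. The ungrounded atoms together form a primal subgraph $H_0$, possibly trivial.

\subsection{Plans}
A \emph{plan with budget $q$} is a grounded primal subgraph $K$ together with real multiplicities $m_B\ge1$ for its atoms. Writing $N_B=\prod_{B'\subseteq T_B}m_{B'}$ and $\log_+=\max(\log,0)$, we require
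\begin{equation}\label{eq:plan}
\begin{aligned}
m_B&\le\nu_B&&\text{for ungrounded }B,\\
N_B\bigl(1+\log_+(m_B/\nu_B)\bigr)&\le q&&\text{for grounded }B.
\end{aligned}
\end{equation}
The \emph{value} of the plan is $\prod_{B\subseteq K}m_B/\nu_B$. Let $\Gamma$ be the largest value of a plan with budget $\log n$, and let $\Gamma=0$ if there is no grounded atom. Set
\[
\eps_*=\sqrt{\log n/\Pg}+\Gamma .
\]

\begin{lemma}\label{lem:plans}
\begin{enumerate}
\item[(a)] Let $A,q\ge1$. Relaxing the right-hand sides of \eqref{eq:plan} by a factor $A$ increases the best value by a factor at most $A^v$.
\item[(b)] A plan with $N_B\le h$ for all grounded $B$ has value at most $h^v/\Pg$. In particular $\Gamma\le(\log n)^v/\Pg$.
\item[(c)] If $\Pg\le\log n$ and $n$ is large, then $\Gamma\ge\sqrt{\log n/\Pg}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Replace each $m_B$ by $\max(1,m_B/A)$. Each $N_B$ either drops by a factor of at least $A$ or becomes $1$.

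(b) Let $K'$ be the union of the $T_B$ over grounded $B\subseteq K$. Atoms outside $K'$ contribute factors at most $1$. Atoms inside have multiplicity at most $h$, and $\mu_{K'}\ge\Pg$.

(c) By \eqref{eq:gap}, $\Pg=\mu_{T_B}$ for an atom $B$ that is the only grounded atom of $T_B$. Put $s=\sqrt{\log n/\Pg}$. Take $K=T_B$, $m_B=s\nu_B$, and $m_{B'}=\nu_{B'}$ for the other atoms. This plan has value $s$ and needs budget $\Pg s(1+\log s)\le\log n$.
\end{proof}

\subsection{Probabilistic inequalities}
Let $X$ count the members of a family of nonempty sets that lie in a binomial random set. Let $\Delta_f$ be the decrease of $X$ when the element $f$ is deleted, so $\Delta_f=0$ if $f$ is absent. Put $V=\sum_f\Delta_f^2$. For $q\ge2$ and $t\ge0$,
\begin{equation}\label{eq:tools}
\|(X-\E X)_+\|_q\le\sqrt{3q\|V\|_{q/2}},\qquad
\Pr(X\le\E X-t)\le\exp\Bigl(-\frac{t^2}{2\E V}\Bigr).
\end{equation}
The first bound is a case of \cite[Theorem~2]{BBLM05}. The second is Janson's inequality~\cite{Jan90}, since $\E V$ is at least the expected number of ordered intersecting pairs that are present.

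\begin{lemma}\label{lem:chain}
Let $Y_1,\dots,Y_k$ be finitely valued random variables. Let $1/b_i$ be the conditional probability of the observed value of $Y_i$ given $Y_1,\dots,Y_{i-1}$. For $I\subseteq[k]$, let $\pi_I$ be the probability of the observed value of $Y_I=(Y_i)_{i\in I}$. Then, for $f\ge0$,
\[
\E\Bigl[\pi_I\prod_{i\in I}b_i\Bigr]\le1,\qquad
\E\bigl[f(Y_I)/\pi_I\bigr]\le\sum_yf(y),\qquad \E[b_i/k_i]\le1 .
\]
Here $k_i$ is any function of $Y_1,\dots,Y_{i-1}$ that bounds the number of possible values of $Y_i$.
\end{lemma}
\begin{proof}
The last two bounds follow by writing out the expectations. For the first, let $P$ be the joint law. Define $Q$ by generating the variables in order, each from its conditional law, except that for $i\in I$ we condition only on the earlier variables in $I$. The quantity in brackets equals $Q/P$.
\end{proof}

\section{Results}

We begin with the order of $D$, and then state the two bounds from which it follows.

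\begin{theorem}[Largest deviation]\label{thm:main}
Fix a rooted graph and $p_0<1$. Let $p\le p_0$ and $\Phi\to\infty$. For every $\eps=\eps(n)>0$,
\[
\lim_{n\to\infty}\Pr(D<\eps)=
\begin{cases}
0&\text{if }\eps\ll\Phi^{-1/2}+\eps_*,\\
1&\text{if }\eps\gg\Phi^{-1/2}+\eps_*.
\end{cases}
\]
Moreover, there are constants $c,C>0$ such that whp $c\eps_*\le D\le C\eps_*$ whenever $\eps_*\sqrt\Phi\to\infty$.
\end{theorem}

\paragraph{Three regimes.}
The term $\Phi^{-1/2}$ can dominate only if an ungrounded subgraph is the rarest. Its count then moves all $X_x$ together, and the number of root tuples is irrelevant. The term $\sqrt{\log n/\Pg}$ is the largest of polynomially many Gaussian fluctuations.

The term $\Gamma$ can dominate only if $\Pg\le(\log n)^{2v}$. At the extreme root, each copy of $T_B-B$ in a small cluster then carries about $m_B$ copies of $B$ instead of the usual $\nu_B$. The second line of \eqref{eq:plan} is the Poisson cost of this event. Ungrounded atoms get no budget, because moving the roots does not resample them.

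\begin{theorem}[Upper bound]\label{thm:upper}
Whp, $D\le C\eps_*+a_n\Phi^{-1/2}$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Whp, $D\ge\Phi^{-1/2}/a_n$. If $\eps_*\sqrt\Phi\to\infty$, then whp $\max_xX_x\ge(1+c\eps_*)\mu$.
\end{theorem}

The first assertion of Theorem~\ref{thm:lower} is known~\cite{SW22}. We include a short proof, since it follows from a lemma we need anyway.

\begin{corollary}[Equal counts and maximum counts]\label{cor:spencer}
Let $p\le p_0$. Then $D\to0$ in probability if and only if $\Phi\to\infty$, $\Pg/\log n\to\infty$ and $\Gamma\to0$. Whenever $\Phi\to\infty$, whp $\max_xX_x\asymp\mu(1+\Gamma)$.
\end{corollary}

\begin{corollary}[An example]\label{cor:example}
Let $H$ be $K_4$ with one root, together with two more vertices, both joined to the same two non-root vertices. Then $\omega=np^2$. For $(\log n)^{1/3}\le\omega\le(\log n)^{1/2}$, whp
\[
D\asymp\sqrt{\frac{\log n}{\omega^3}}+\frac1{\omega^5}\Bigl(\frac{\log n}{\log\log n}\Bigr)^2 .
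\]
For $p\le p_0$, $D\to0$ in probability if and only if $np^2\gg(\log n/\log\log n)^{2/5}$.
\end{corollary}

Here the threshold is $\Phi\asymp(\log n/\log\log n)^{6/5}$, rather than $\Phi\asymp\log n$.

\section{Proofs}

\subsection{Gaussian Fluctuations by Deletion Sensitivity}\label{sec:gauss}

We center each count at $M_x=\E[X_x\mid G-x]$. This separates the randomness shared by all roots from that of the edges at $x$.

\paragraph{The shared part.}
If $H$ has $k$ edges at the roots, then $M_x$ is $p^k$ times the number of copies of $H-R$ in $G-x$. Let $Z$ be the same quantity for $G$, and let $Z(y)$ be the contribution to $Z$ of copies through the vertex $y$. Then
\[
\E Z=\mu\bigl(1+O(1/n)\bigr),\qquad \E Z(y)\lesssim\mu/n,\qquad \Var Z+\sum_y\Var Z(y)\lesssim\mu^2/\Phi .
\]
The last bound holds because each pair of copies with a common edge is counted at most $v+1$ times. We have $0\le Z-M_x\le r\max_yZ(y)$ and $\Phi\le n^2$. Markov's inequality for the sum of squared deviations gives, whp,
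\begin{equation}\label{eq:shared}
\max_x|M_x-\mu|\le a_n\mu\Phi^{-1/2}.
\end{equation}
If $H$ is not grounded, then $X_x=M_x$ and Theorem~\ref{thm:upper} follows. Assume from now on that it is grounded.

\paragraph{Sensitivity to root edges.}
Let $V_x=\sum_f\Delta_f^2$, where $f$ ranges over the edges of $G$ at $x$ and $\Delta_f$ is the number of copies of $H$ at $x$ that use $f$.

\begin{lemma}\label{lem:sens}
For every integer $k\ge1$, we have $\|V_x\|_k\lesssim\dfrac{\mu^2}{\Pg}\Bigl(1+\dfrac{k^{2v}}{\Phi}\Bigr)$.
\end{lemma}
\begin{proof}
Up to a constant, $V_x$ counts ordered pairs $(\varphi,\varphi')$ of copies with a common root edge. Expanding the $k$-th power one factor at a time gives $\|V_x\|_k\le\max_U\E[V_x\mid U\subseteq G]$. Here $U$ ranges over unions of fewer than $k$ such pairs, so it has $O(k)$ vertices.

Pairs with no edge in $U$ contribute $O(\mu^2/\Pg)$. In the remaining pairs we may assume that $\varphi$ has an edge in $U$. Sorting $\varphi$ by the subgraph $J$ formed by such edges, its total weight is $\lesssim\sum_Jk^v\mu/\mu_J\lesssim k^v\mu/\Phi$. The edges of $\varphi'$ in $U\cup\varphi$ form a grounded subgraph, so for each $\varphi$ the total weight of $\varphi'$ is $\lesssim k^v\mu/\Pg$.
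\end{proof}

\paragraph{Lower deviations.}
Attach $r$ auxiliary roots to $[n]$ by independent edges of probability $p$. Let $\bar V$ be the conditional expectation of their sum of squared sensitivities, given $G$. By monotonicity, $\E[V_x\mid G-x]\le\bar V$ for every $x$.

Jensen's inequality and Lemma~\ref{lem:sens}, with $k=\lfloor\Phi^{1/(2v)}\rfloor\to\infty$, show that whp $\bar V\lesssim\mu^2/\Pg$. Apply the second bound of \eqref{eq:tools} given $G-x$, and take a union bound over $x$. Whp,
\begin{equation}\label{eq:lowtail}
\max_x(M_x-X_x)\lesssim\mu\sqrt{\log n/\Pg}.
\end{equation}

\paragraph{Upper deviations.}
Apply the first bound of \eqref{eq:tools} given $G-x$, with $q=2\lceil r\log n\rceil$, and average its $q$-th power. By Lemma~\ref{lem:sens}, Markov's inequality and a union bound, whp
\[
\max_x(X_x-M_x)\lesssim\mu\sqrt{\frac{\log n}{\Pg}}\Bigl(1+\frac{(\log n)^v}{\sqrt\Phi}\Bigr).
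\]
With \eqref{eq:shared} and \eqref{eq:lowtail}, this proves Theorem~\ref{thm:upper} when $\Pg\ge(\log n)^{2v+1}$.

\subsection{Local Clustering by Self-Bounding}\label{sec:cluster}

It remains to bound $\max_xX_x$ when $\Pg<(\log n)^{2v+1}$. By \eqref{eq:gap}, $\omega$ and all $\mu_J$ with $J$ primal are then $(\log n)^{O(1)}$. Put $\eps=C\eps_*$ with $C$ large, and note that $\eps\ge(\log n)^{-O(1)}$. Implicit constants below do not depend on $C$.

\paragraph{Typical structure.}
In the next lemma, ungrounded subgraphs are taken without their isolated roots. Write $v_0,e_0$ for $v_{H_0},e_{H_0}$.

\begin{lemma}\label{lem:typical}
Whp the following hold.
\begin{enumerate}
\item[(P1)] For all atoms $B$, vertices $u\in B$, tuples $x$ and vertices $y$, only $O(1)$ copies of $T_B$ at $x$ send $u$ to $y$.
\item[(P2)] For ungrounded $B$, every copy of $T_B-B$ extends to $O(\nu_B)$ copies of $T_B$.
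\item[(P3)] There are at most $(1+a_n\Phi^{-1/2})(n-r)_{v_0}p^{e_0}$ copies of $H_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (P1) we use the standard argument for rigid extensions~\cite{SS88}. Fix a constant $t$. Among sufficiently many such copies we can choose $t$, each with an edge outside the earlier ones. Each meets the union of $x$, $y$ and the earlier copies in a proper subgraph $J$ of $T_B$ containing $u$. This $J$ is not primal, so $\mu_{T_B}/\mu_J\le n^{-\gamma/2}$. The expected number of such sequences is $O(n^{r+1-t\gamma/2})$, which tends to $0$ for large $t$.

If (P1) holds and (P2) fails, some copy of $T_B-B$ has $t=\lceil \mathrm e^2\nu_B\rceil$ extensions that are disjoint on $B$. The probability of this is at most $\omega^v\nu_B^t/t!\le\omega^v\mathrm e^{-\omega}\to0$. Finally, (P3) is Chebyshev's inequality.
\end{proof}

\paragraph{Separating the roles.}
Fix $x$. For the non-root vertices $u$ of $H$, choose uniformly random disjoint sets $W_u\subseteq[n]\setminus x$ of size $n_0=\lfloor(n-r)/v\rfloor$. A copy at $x$ is \emph{partite} if it sends each $u$ into $W_u$. The \emph{role} of an edge of $H$ is the set of pairs to which partite maps can send it. Distinct roles are disjoint.

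Let $X'$ count the partite copies of $H$, and let $\Psi$ be the set of partite copies of $H_0$. Put
\[
\bar X=|\Psi|\,n_0^{v-v_0}p^{e_H-e_0},\qquad \mu'=n_0^vp^{e_H}\asymp\mu .
\]
Averaged over the sets $W_u$, the count $X'$ equals $\mu'X_x/\mu$. Under (P3), the average of $\bar X$ is at most $(1+a_n\Phi^{-1/2})\mu'$.

Suppose that (P3) holds and $X_x\ge(1+a_n\Phi^{-1/2}+2\eps)\mu$. Since $X'\le n^v$, the event
\[
\mathcal E=\{X'\ge\bar X+\eps\mu'\}
\]
then holds for at least an $n^{-v-1}$ fraction of the choices of the $W_u$. It therefore suffices to prove, for fixed sets $W_u$ and $A=r+v+2$, that
\begin{equation}\label{eq:goal}
\Pr\bigl(\mathcal E\cap\text{(P1)}\cap\text{(P2)}\bigr)\le n^{-A}.
\end{equation}
Condition on all pairs in the roles of $H_0$. We may assume that $|\Psi|\lesssim\mu_{H_0}$, since otherwise (P2) fails. Thus $\bar X\lesssim\mu$. Suppose that the conditional probability in \eqref{eq:goal} exceeds $n^{-A}$. We show that $\eps\lesssim\eps_*$, a contradiction for large $C$.

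\paragraph{Exploring the copies.}
On $\mathcal E$, sample independent uniform partite copies $\varphi_1,\varphi_2,\dots$ of $H$ in $G$. Let $U_0$ be the union of $x$ and the copies in $\Psi$, and let $U_s=U_{s-1}\cup\varphi_s$. Write $X_J(U)$ for the number of partite copies of $J$ in $U$.

For a small constant $\delta>0$, call $U$ \emph{saturated} if $X_K(U)\ge\delta\eps\mu_K$ for some $K\supsetneq H_0$. Put
\[
\theta=\frac{\bar X+\eps\mu'}{\bar X+\eps\mu'/2},\qquad
\tau_0=\Bigl\lceil\frac{2A\log n}{\log\theta}\Bigr\rceil\lesssim\frac{\log n}{\min(1,\eps)} .
\]
Stop at the first time $\tau$ at which $U_\tau$ is saturated or $\tau=\tau_0$. All explored graphs have $(\log n)^{O(1)}$ vertices.

Let $\varphi$ be a partite map whose restriction to $H_0$ lies in $\Psi$. Its \emph{overlap} with $U$ is the subgraph $J\supseteq H_0$ of all vertices and edges that it sends into $U$. A step is \emph{regular} if the overlap of $\varphi_s$ with $U_{s-1}$ is primal.

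A \emph{$B$-petal} in $U$ is a partite map on $B\cup S_B$ that sends $E_B$ into $U$. Its \emph{base} is its restriction to $S_B$. If $J$ is primal, contains $T_B-B$ and misses $B$, let $\Delta_B$ be the number of $B$-petals in $U$ with base $\varphi|_{S_B}$. Otherwise let $\Delta_B=0$.

In the first case, $\Delta_B$ is the number of copies of $J\cup T_B$ lost if the partial copy $\psi=\varphi|_J$ is discarded. These sensitivities add up to the count:
\begin{equation}\label{eq:total}
\sum_{\psi}\Delta_B=X_{J\cup T_B}(U),\qquad\text{while}\qquad\mu_{J\cup T_B}=\mu_J\nu_B .
\end{equation}
Define the multiplier
\[
Z(U,\varphi)=1+n^{\gamma/2}\mathbf 1\{J\text{ is not primal}\}+\sum_{B\text{ grounded}}\Delta_B/\nu_B .
\]

\paragraph{An exponential moment.}
Give $\varphi$ the weight $p^{e_H-e_J}$. For every unsaturated explored graph $U$, we claim that
\begin{equation}\label{eq:weight}
\sum_\varphi p^{e_H-e_J}Z(U,\varphi)\le\bar X+\eps\mu'/2 .
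\end{equation}
The maps with given $J$ and $\psi$ have total weight at most $\mu_H/\mu_J$. The term $1$ in $Z$ therefore contributes at most $\bar X$ for $J=H_0$, and at most $\delta\eps\mu_H$ for each other $J$. By \eqref{eq:gap}, the second term contributes $\mu n^{-\gamma/2}(\log n)^{O(1)}=o(\eps\mu)$. By \eqref{eq:total}, the third contributes $O(\delta\eps\mu_H)$. A small $\delta$ gives \eqref{eq:weight}.

The probability that $\mathcal E$ holds and a given sequence of $t$ maps is sampled is at most the product of their weights divided by $(\bar X+\eps\mu')^t$. Sum over all stopped sequences, and apply \eqref{eq:weight} from the last step backwards. With $Z_s=Z(U_{s-1},\varphi_s)$, this gives
\[
\E\Bigl[\mathbf 1_{\mathcal E}\,\theta^\tau\prod_{s\le\tau}Z_s\Bigr]\le1 .
\]
By Markov's inequality and our supposition, some $G$ satisfying (P1) and (P2) has an exploration with
\begin{equation}\label{eq:budget}
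\tau\log\theta+\sum_{s\le\tau}\log Z_s\le A\log n .
\end{equation}
Fix this exploration and put $U=U_\tau$. Then $\tau<\tau_0$, so $X_K(U)\ge\delta\eps\mu_K$ for some $K\supsetneq H_0$. By \eqref{eq:gap}, $K$ is primal, and hence it has a grounded atom. Also, \eqref{eq:budget} allows only $O(1)$ irregular steps.

\paragraph{Counting petals.}
Fix a grounded atom $B$. Let $k_B(\sigma)$ count the $B$-petals with base $\sigma$ that lie in a partite copy of $T_B$ in $U$. We show that, for a large constant $A_1$,
\begin{equation}\label{eq:petals}
\sum_\sigma k_B(\sigma)\log_+\frac{k_B(\sigma)}{A_1\nu_B}\lesssim\log n .
\end{equation}
Consider the step $s$ at which such a petal is completed. The petal contains a new edge of $\varphi_s$, so it agrees with $\varphi_s$ at some vertex of $B$. By (P1), the irregular steps complete only $O(1)$ of these petals in total.

Suppose that the step is regular, with overlap $J$. Some edge of $E_B$ is outside $J$, and $J$ is primal, so $J$ misses $B$. All vertices of $\varphi_s(B)$ are therefore new, and their edges in $U_s$ belong to $\varphi_s$. Since $H[B]$ is connected, the petal is the restriction of $\varphi_s$.

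If this is the $i$-th petal with base $\sigma$ completed at a regular step, and $i\ge2$, then $S_B\subseteq V(J)$. Lemma~\ref{lem:atoms} gives $T_B-B\subseteq J$, and hence $Z_s\ge1+(i-1)/\nu_B$.

When $k=k_B(\sigma)\ge A_1\nu_B$, at least $k/2$ of the petals come from regular steps. For these steps,
\[
\sum_s\log Z_s\ \ge\sum_{i\le\lceil k/2\rceil}\log\Bigl(1+\frac{i-1}{\nu_B}\Bigr)\ \ge\ \frac k6\log\frac{k}{6\nu_B}.
\]
Different bases use different steps, so \eqref{eq:petals} follows from \eqref{eq:budget}.

\paragraph{Reading off a plan.}
Let $\varphi$ be a uniform partite copy of $K$ in $U$. Apply Lemma~\ref{lem:chain} to its restrictions to the atoms, in an order compatible with inclusion of the $T_B$. This gives numbers $b_B\ge1$ whose product is $X_K(U)$, so
\begin{equation}\label{eq:value}
\prod_{B\subseteq K}b_B/\nu_B\gtrsim\eps .
\end{equation}
Put $N_B=\prod_{B'\subseteq T_B}b_{B'}$, and let $\pi_B$ be the probability of the observed $\varphi|_{T_B}$. For grounded $B$, (P1) shows that each petal lies in $O(1)$ copies of $T_B$, and that $U$ has $O(\tau)$ partite copies of $T_B$.

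We now apply Markov's inequality to the boundedly many expectations supplied by Lemma~\ref{lem:chain}, using (P2) and \eqref{eq:petals}. It gives one outcome $\varphi$ with the following properties. For ungrounded $B$ we have $b_B\lesssim\nu_B$. For grounded $B$, with $\sigma=\varphi|_{S_B}$,
\[
N_B\lesssim\frac1{\pi_B}\lesssim\tau,\qquad b_B\lesssim k_B(\sigma),\qquad
\frac1{\pi_B}\log_+\frac{k_B(\sigma)}{A_1\nu_B}\lesssim\log n .
\]
Consequently $N_B\log_+(b_B/(A_2\nu_B))\lesssim\log n$ for a constant $A_2$.

Call a grounded atom \emph{large} if $N_B>\log n$. Large atoms satisfy $b_B\lesssim\nu_B$. If $B$ is large and $B\subseteq T_{B'}$, then $B'$ is large too. Deleting the large atoms from $K$ thus leaves a primal subgraph, and preserves \eqref{eq:value} up to a constant.

If a grounded atom remains, the numbers $b_B$ satisfy \eqref{eq:plan} with $q=\log n$, up to constant factors. Lemma~\ref{lem:plans}(a) then gives $\eps\lesssim\Gamma$.

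Otherwise $b_B\lesssim\nu_B$ for all atoms of $K$. Then \eqref{eq:value} gives $\eps\lesssim1$, and for any grounded $B\subseteq K$ it gives
\[
\eps\lesssim\frac{N_B}{\mu_{T_B}}\lesssim\frac{\tau}{\Pg}\lesssim\frac{\log n}{\eps\,\Pg}.
\]
In both cases $\eps\lesssim\eps_*$. This proves \eqref{eq:goal}. Together with \eqref{eq:shared} and \eqref{eq:lowtail}, it completes the proof of Theorem~\ref{thm:upper}. \qed

\subsection{Hiding a Spike at a Random Root}

Put $\beta=\gamma/4$ and fix a set $\mathcal X$ of $\lceil n^\beta\rceil$ disjoint root tuples. Take disjoint sets $W_u$ of size $\lfloor n/(2v)\rfloor$ that avoid these tuples, and define partite copies and roles as before. Give every pair an independent uniform label in $[0,1]$. The pairs with label at most $p$ form a graph $G_0$ with law $G(n,p)$.

\paragraph{The mixture.}
The next lemma splits a second moment into diagonal and off-diagonal terms, as in~\cite{Sko26}. We add a truncation, a standard device in Ingster's method~\cite{IS03}.

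\begin{lemma}\label{lem:spike}
For $x\in\mathcal X$, let $Q_x$ be a law with density $L_x$ with respect to $G(n,p)$. Suppose that, uniformly in $x\ne y$:
\begin{enumerate}
\item[(i)] under $Q_x$, whp $X_x\ge t$ and $L_x\le n^{\beta/4}$;
\item[(ii)] $\E[L_xL_y\mathbf 1_{\mathcal O^c}]\le1+o(1)$ for some event $\mathcal O=\mathcal O_{xy}$ with $\Pr(\mathcal O)\le n^{-\beta}$.
\end{enumerate}
Then $G(n,p)$ satisfies $\max_xX_x\ge t$ whp.
\end{lemma}
\begin{proof}
Let $\bar L$ be the average over $\mathcal X$ of $L_x\mathbf 1\{X_x\ge t,\ L_x\le n^{\beta/4}\}$. By (i), $\E\bar L\to1$. The diagonal terms contribute at most $n^{\beta/2}/|\mathcal X|$ to $\E\bar L^2$. Each off-diagonal expectation is at most $1+o(1)+n^{\beta/2}n^{-\beta}$. Hence $\Pr(\bar L>0)\ge(\E\bar L)^2/\E\bar L^2\to1$.
\end{proof}

\paragraph{A small boost.}
Fix $x$ and an edge $f$ of $H$. Let $J$ minimize $\mu_J$ among the subgraphs containing $f$. Let $\cP$ be the set of pairs in the role of $f$ that would complete a partite copy of $J$ in $G_0$. This set depends only on the other roles.

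For $0\le\theta\le1/p_0-1$, obtain $G_\theta$ from $G_0$ by adding the pairs of $\cP$ with label at most $p(1+\theta)$. Let $L_\theta$ be the density of its law.

\begin{lemma}\label{lem:boost}
Whp $p|\cP|\lesssim\mu_J$, and on this event $\E[L_\theta^2\mid\text{other roles}]\le\exp(O(\theta^2\mu_J))$. If $(\theta'-\theta)\mu_J\to\infty$, then whp
\[
X_x(G_{\theta'})-X_x(G_\theta)\gtrsim(\theta'-\theta)\mu .
\]
\end{lemma}
\begin{proof}
The number of partite copies of $J-f$ bounds $|\cP|$. It has mean $O(\mu_J/p)$ and relative variance $O(1/\Phi)$. The conditional second moment of $L_\theta$ equals $(1+p\theta^2/(1-p))^{|\cP|}$.

For the last claim, count partite maps of $H$ in which $f$ has label in $(p(1+\theta),p(1+\theta')]$ and all other edges have label at most $p$. These are copies in $G_{\theta'}$ but not in $G_\theta$. Their number has mean $\asymp(\theta'-\theta)\mu$ and relative variance $\lesssim1/\Phi+1/((\theta'-\theta)\mu_J)$.
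\end{proof}

\subsection{Lower Bounds for the Three Terms}

\paragraph{The shared term.}
We may assume $a_n\le\sqrt\Phi$. Choose $f$ so that $\mu_J=\Phi$, put $\theta=(a_n\Phi)^{-1/2}$, and fix an integer $k$. By Lemma~\ref{lem:boost}, each of $G_0,G_\theta,\dots,G_{(k-1)\theta}$ is within $o(1)$ of $G(n,p)$ in total variation. Their counts at $x$ are whp separated by $\gtrsim\theta\mu$, so at most one is within $\mu\Phi^{-1/2}/a_n$ of $\mu$. Thus
\[
\Pr\bigl(|X_x-\mu|\le\mu\Phi^{-1/2}/a_n\bigr)\le1/k+o(1).
\]
As $k$ is arbitrary, the first assertion of Theorem~\ref{thm:lower} follows.

From now on assume $\eps_*\sqrt\Phi\to\infty$. Chebyshev's inequality gives, for each $x$, whp
\begin{equation}\label{eq:background}
X_x(G_0)\ge(1-o(\eps_*))\mu .
\end{equation}

\paragraph{The Gaussian term.}
Suppose that $\Gamma<\sqrt{\log n/\Pg}$. Then $\Pg>\log n$ by Lemma~\ref{lem:plans}(c). Take a root edge $f$ with $\mu_J=\Pg$. Let $Q_x$ be the law of $G_\theta$ for $\theta=c_1\sqrt{\log n/\Pg}$, where $c_1$ is a small constant.

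By Lemma~\ref{lem:boost} and \eqref{eq:background}, whp under $Q_x$ we have $X_x\ge(1+c\eps_*)\mu$. Moreover,
\[
Q_x(L_x>n^{\beta/4})\le n^{O(c_1^2)-\beta/4}+o(1)=o(1).
\]
Distinct tuples boost disjoint sets of pairs, and these sets are determined by unboosted roles. So $\E L_xL_y=1$, and Lemma~\ref{lem:spike} applies.

\paragraph{The clustering term.}
Suppose instead that $\Gamma\ge\sqrt{\log n/\Pg}$. By Lemma~\ref{lem:plans}(b), $\omega\le\Pg\le(\log n)^{2v}$. By Lemma~\ref{lem:plans}(a), for a small constant $c_1$ there is a plan $(K,m)$ with budget $c_1\log n$ and value $\gtrsim_{c_1}\Gamma$.

Let $h\le\log\log n$ tend to infinity slowly. Call an atom of $K$ \emph{small} if $N_B\le h$. The small atoms form a primal subgraph $K_0$. By Lemma~\ref{lem:plans}(b), some grounded atom of $K$ is not small.

We first find the small atoms inside $G_0$. Let $F$ have vertices $(u,i)$, where $u\in B\subseteq K_0$ and $i\in\prod_{B'\subseteq T_B}[\lceil m_{B'}\rceil]$, together with the roots. Each vector in $\prod_{B\subseteq K_0}[\lceil m_B\rceil]$ defines a canonical copy of $K_0$, and $F$ is the union of these copies.

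The graph $F$ is built by attaching petals, and any $j$ new vertices of a petal bring at most $dj$ edges. So no subgraph of $F$ has density above $d$. Since $\omega\to\infty$, the second moment method gives whp a copy of any fixed such $F$ at $x$, with $(u,i)$ placed in $W_u$. The same holds for our $F$ if $h$ grows slowly enough.

Select one such copy by a fixed rule that looks only at the roles of $K_0$. Call a partite map \emph{anchored} if its restriction to $K_0$ comes from a canonical copy in the selected $F$. If there is no copy of $F$, we make no boost.

\paragraph{Boosting the other atoms.}
For each atom $B\subseteq K$ that is not small, shrink $W_u$ for one vertex $u\in B$ by the factor $\min(1,m_B/\nu_B)$. If $B$ is also grounded, choose an edge $f_B\in E_B$ and put $\Lambda_B=\max(1,m_B/\nu_B)\le\log n$. Call these atoms \emph{boosted}.

Start from $G_0$ and process the boosted atoms in an order compatible with inclusion of the $T_B$. Let $\cP_B^x$ be the set of pairs in the role of $f_B$ that would complete an anchored copy of $T_B$ in the current graph. Add those with label at most $p(1+\Lambda_B)$. Let $Q_x$ be the law of the final graph.

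Each $\cP_B^x$ is determined by the unboosted roles and the earlier boosted roles. If $Y_B$ of its pairs are edges of the final graph, then
\begin{equation}\label{eq:density}
L_x\le\prod_{B\text{ boosted}}(1+\Lambda_B)^{Y_B}.
\end{equation}

\paragraph{Counts under the boost.}
Let $T$ be $H$ or one of the $T_B$. Prescribe a label interval for each edge of $T$ outside $K_0$. It has length $\asymp p\Lambda_B$ for $f_B$, and it is $[0,p]$ for the other edges. We claim that, given $F$, the number of anchored maps of $T$ obeying these prescriptions is whp asymptotic to its mean.

Two dependent maps agree on a subgraph $J$ with an edge outside $K_0$. The intersection $J\cap K_0$ is primal, by the construction of $F$. Such pairs contribute $O(1/N(J))$ to the relative variance, where
\[
N(J)=\prod_{B\subseteq J\cap K_0}m_B\ \prod_{u\in V(J)\setminus V(K_0)}|W_u|\ \prod_{f\in E(J)\setminus E(K_0)}(\text{length of the interval of }f).
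\]
If $J$ is not primal, then $N(J)\ge n^\gamma(\log n)^{-O(1)}$. If $J$ is primal, each atom of $J$ contributes a factor $\asymp m_B$ when it lies in $K$, and $\asymp\nu_B$ otherwise. Some atom of $J$ is outside $K_0$, so $N(J)\gtrsim\min(h,\omega)$. In both cases $N(J)\to\infty$, which proves the claim.

First take $T=T_B$, with the intervals $[0,p(1+\Lambda_{B'})]$ for the edges $f_{B'}$. This gives $Y_B\lesssim N_B$ whp. By \eqref{eq:density} and \eqref{eq:plan}, $\log L_x\lesssim c_1\log n$, with a constant independent of $c_1$. So $L_x\le n^{\beta/4}$ whp if $c_1$ is small. We fix such a $c_1$.

Next take $T=H$, with the intervals $(p,p(1+\Lambda_B)]$. By induction over the boosted atoms, every counted map is a copy in the final graph. None is a copy in $G_0$, because at least one atom is boosted. Whp their number is
\[
\asymp\ \mu\prod_{B\subseteq K}m_B/\nu_B\ \gtrsim\ \mu\Gamma .
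\]
With \eqref{eq:background}, this verifies (i) of Lemma~\ref{lem:spike} for $t=(1+c\eps_*)\mu$.

\paragraph{Two roots.}
Work under $G(n,p)$, and for $x\ne y$ put $I=\sum_Bp\,|\cP_B^x\cap\cP_B^y|$. Expose the unboosted roles first, and then the boosted roles in order. Given the past, the product of the two likelihood factors for the role of $f_B$ has expectation
\[
\Bigl(1+\frac{p\Lambda_B^2}{1-p}\Bigr)^{|\cP_B^x\cap\cP_B^y|}.
\]
Here $p=o(1)$, so $\E[L_xL_y\exp(-2I\log^2n)]\le1$.

The mean of $p\,|\cP_B^x\cap\cP_B^y|$ is at most the expected number of pairs of partite copies of $T_B$, at $x$ and at $y$, that share the image of $f_B$. Their common subgraph $J$ meets $B$. It has no root edge, because $x$ and $y$ are disjoint. Since $T_B$ is grounded, $J$ does not contain $T_B$, and so $J$ is not primal. Therefore
\[
\E I\lesssim\sum_B\mu_{T_B}^2n^{-\gamma}=n^{-\gamma}(\log n)^{O(1)}.
\]
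Condition (ii) follows with $\mathcal O=\{I>n^{-\gamma/2}\}$. Lemma~\ref{lem:spike} completes the proof of Theorem~\ref{thm:lower}. \qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pass to a subsequence on which $\eps_*\sqrt\Phi$ is bounded or tends to infinity. Then apply Theorems~\ref{thm:upper} and~\ref{thm:lower} with $a_n$ growing slowly enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spencer}]
If $\Phi$ is bounded along a subsequence, Harris's inequality gives $\Pr(X_x=0)\ge\exp(-O(\Phi))$, so $D$ does not tend to $0$. Otherwise the criterion follows from Theorem~\ref{thm:main}.

For the maximum, Lemma~\ref{lem:plans}(c) gives $\eps_*\lesssim1+\Gamma$, so Theorem~\ref{thm:upper} gives the upper bound. The lower bound follows from Theorem~\ref{thm:lower} when $\Gamma\ge1$, and from Chebyshev's inequality when $\Gamma<1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:example}]
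Here $d=2$. The three non-root vertices of $K_4$ form a grounded atom with $\nu=\omega^3$. Each extra vertex is an atom above it with $\nu=\omega$. Call the multiplicities $m_0,m_1,m_2$, with $m_1\ge m_2$. In the stated range, $\Phi=\Pg=\omega^3$.

Plans with $K\ne H$ have value at most $\log n/\omega^3\le\sqrt{\log n/\omega^3}$. For $K=H$ we maximize $m_0m_1m_2/\omega^5$. If $m_1\le(\log n)^{3/4}$, then $m_0m_1m_2\le(\log n)^{7/4}$. Otherwise $m_2\le m_0m_1\lesssim\log n/\log\log n$. The choice $m_0=1$ and $m_1=m_2\asymp\log n/\log\log n$ attains this bound. Theorem~\ref{thm:main} now gives the formula.

For smaller $\omega$ we have $\Pg\le\log n$. For larger $\omega$ we have $\Pg\gg\log n$ and $\Gamma\le\log n/\omega^3+\log^2n/\omega^5\to0$. The threshold follows from Corollary~\ref{cor:spencer}.
\end{proof}

\section{Discussion}

We determined the order of the largest deviation of extension counts for every rooted graph, with two ingredients.

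The first is a sensitivity analysis. Squared sensitivities suffice while $\Pg$ exceeds a power of $\log n$. Below that point, the identity \eqref{eq:total} lets us charge each new petal for the petals already on its base. These charges add up to the Poisson cost in \eqref{eq:plan}, with no logarithmic loss.

The second is the hidden spike. Boosts at different roots barely interact unless they act on an ungrounded primal subgraph. This is why grounded atoms receive a budget of $\log n$ and ungrounded atoms receive none.

We have not determined leading constants or limit laws. We also do not treat the maximum count when $\Phi$ is bounded or tends to zero. There a bounded number of unusually dense pieces can change the count by an unbounded factor, and the constant in front of the budget $\log n$ should matter.

\section*{AI use disclosure}
The results and the text of this paper were produced by an AI system (Claude, Anthropic).

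\begin{thebibliography}{99}
\bibitem{AGSW} P.~Ara\'ujo, S.~Griffiths, M.~\v Sileikis, L.~Warnke. Extreme local statistics in random graphs: maximum tree extension counts. arXiv:2310.11661.
\bibitem{BK25} A.~Basak, S.~Karmakar. Upper tail bounds for irregular graphs. arXiv:2503.05311.
\bibitem{BW89} B.~Bollob\'as, J.~Wierman. Subgraph counts and containment probabilities of balanced and unbalanced subgraphs in a large random graph. \emph{Ann. New York Acad. Sci.} 576, 1989.
\bibitem{BBLM05} S.~Boucheron, O.~Bousquet, G.~Lugosi, P.~Massart. Moment inequalities for functions of independent random variables. \emph{Ann. Probab.} 33, 2005.
\bibitem{CHMS26} A.~Cohen Antonir, M.~Harel, F.~Mousset, W.~Samotij. Upper tails for irregular graphs beyond the mean-field regime. arXiv:2606.14564.
\bibitem{FK98} E.~Friedgut, J.~Kahn. On the number of copies of one hypergraph in another. \emph{Israel J. Math.} 105, 1998.
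\bibitem{HMS22} M.~Harel, F.~Mousset, W.~Samotij. Upper tails via high moments and entropic stability. \emph{Duke Math. J.} 171, 2022.
\bibitem{IS03} Yu.~Ingster, I.~Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
\bibitem{Jan90} S.~Janson. Poisson approximation for large deviations. \emph{Random Structures Algorithms} 1, 1990.
\bibitem{JOR04} S.~Janson, K.~Oleszkiewicz, A.~Ruci\'nski. Upper tails for subgraph counts in random graphs. \emph{Israel J. Math.} 142, 2004.
\bibitem{JR11} S.~Janson, A.~Ruci\'nski. Upper tails for counting objects in randomly induced subhypergraphs and rooted random graphs. \emph{Ark. Mat.} 49, 2011.
\bibitem{KV00} J.~H.~Kim, V.~H.~Vu. Concentration of multivariate polynomials and its applications. \emph{Combinatorica} 20, 2000.
\bibitem{SS88} S.~Shelah, J.~Spencer. Zero-one laws for sparse random graphs. \emph{J. Amer. Math. Soc.} 1, 1988.
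\bibitem{SW19} M.~\v Sileikis, L.~Warnke. A counterexample to the DeMarco--Kahn upper tail conjecture. \emph{Random Structures Algorithms} 55, 2019.
\bibitem{SW22} M.~\v Sileikis, L.~Warnke. Counting extensions revisited. \emph{Random Structures Algorithms} 61, 2022.
\bibitem{Sko26} M.~Sk\'orski. Birthday estimators are uniformly optimal for R\'enyi entropy. arXiv:2610.28581.
\bibitem{Spe90} J.~Spencer. Counting extensions. \emph{J. Combin. Theory Ser. A} 55, 1990.
\end{thebibliography}

\end{document}
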